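# The size of the Chabauty–Kim locus: a singly exponential bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Bloch–Kato conjecture, we bound the number of points in the Chabauty–Kim locus of a curve over $\mathbb Q$ by a single exponential of the Selmer rank and of the number of bad primes. For the thrice-punctured line the bound is unconditional. In both cases the previously known bounds were doubly exponential.

## 1. Background on counting points by the method of Chabauty and Kim

### 1.1. Coleman's bound and its non-abelian versions

Let $X/\mathbb Q$ be a smooth projective curve of genus $g\ge2$ with a rational base point, and let $p$ be a prime of good reduction. If the Mordell–Weil rank is less than $g$ and $p>2g$, then $\#X(\mathbb Q)\le\#X(\mathbb F_p)+2g-2$. Coleman [Col85] proved this by counting zeros of a $p$-adic Abelian integral.

Kim [Kim05, Kim09] replaced the Jacobian by the unipotent fundamental group. He obtained a decreasing sequence of sets $X(\mathbb Q_p)_n\supseteq X(\mathbb Q)$, cut out by iterated integrals. Their intersection $X(\mathbb Q_p)_\infty$ is the *Chabauty–Kim locus*.

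Denote by $V_1,V_2,\dots$ the quotients of the lower central series of the $\mathbb Q_p$-unipotent étale fundamental group. The Bloch–Kato conjecture predicts that

$$H^1_f(\mathbb Q,V_k^\vee(1))=0\qquad\text{for all }k\ge2, \tag{BK}$$

and under this assumption the locus is finite. It is expected to equal $X(\mathbb Q)$ [BDCKW18]. Its points are not known to be algebraic, however, so height inequalities give no estimate of its size.

The first such estimate, in depth two, is due to Balakrishnan and Dogra [BaD19]. Betts [Bet23] developed an effective theory in arbitrary depth. Using it, Betts, Corwin and Leonhardt [BCL22] deduced from the Bloch–Kato conjecture that

$$\#X(\mathbb Q_p)_\infty\le O(1)\,(p+1+2g\sqrt p)\,(4g-2)^{2^{2r+4}}(2g)^{2^{4r+7}}\prod_\ell n_\ell. \tag{1.1}$$

Here $r=\dim H^1_f(\mathbb Q,V_1)$ is the $p^\infty$-Selmer rank of the Jacobian, and $n_\ell$ is the number of components of the fibre at $\ell$ of the minimal regular model.

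The method also applies to $Y=\mathbb P^1\smallsetminus\{0,1,\infty\}$. Let $S$ be a set of $s$ primes not containing $p$. The refined locus $Y(\mathbb Z_p)_{S,\infty}$ of Betts and Dogra [BeD19] contains all solutions of the $S$-unit equation. The bounds of [Bet23, BCL22] are in this case unconditional and doubly exponential in $s$.

### 1.2. The problem of uniformity

Much more is known about the rational and integral points themselves. Evertse [Eve84] bounds the number of solutions of the $S$-unit equation by $3\cdot7^{2s+3}$. By the work of Dimitrov, Gao and Habegger [DGH21], $\#X(\mathbb Q)$ is at most exponential in the rank, with a base depending only on $g$.

Betts [Bet23, §1.1] raised the possibility of reaching bounds of this type by the Chabauty–Kim method. Two features of (1.1) stand in the way, both noted in [BCL22, §1]. The growth in $r$ is doubly exponential, and the factor $n_\ell$ can be arbitrarily large at a single prime. The second difficulty is already discussed in [BaD19, §1]. We remove both.

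### 1.3. Main results

Put $\psi(x)=(1+x)\ln(1+x)-x\ln x$. The ratio $\psi(x)/x$ decreases strictly from $+\infty$ to $0$. Hence for $\rho>1$ the equation $\psi(a)=a\ln\rho$ has a unique positive root $a(\rho)$.

**Theorem 1.** *Let $g\ge2$, $\rho=g+\sqrt{g^2-1}$ and $c_g=\rho^{4a(\rho)}$. For every $c>c_g$ there is a constant $C=C(g,c)$ such that for all $X$ of genus $g$ and all primes $p$ of good reduction satisfying* (BK),

$$\#X(\mathbb Q_p)_\infty\le C\,p\,c^{\,r}\prod_\ell\min(n_\ell,\,5gc).$$

**Theorem 2.** *There is an absolute constant $C$ such that for every set $S$ of $s$ primes and every $p\notin S$,*

$$\#Y(\mathbb Z_p)_{S,\infty}\le C\,p\cdot104^{\,s}.$$

*Remark 1.* Since $\psi(x)/x\le1+\ln(1+1/x)$, we have $a(\rho)\le e/(\rho-e)$ for $\rho>e$. Thus $c_g=1+O(\log g/g)$. Numerically, $c_2<350$.

*Remark 2.* The bounds hold already in depth $O(\log(r+s+2))$, where for projective curves $s$ is the number of bad primes. The hypothesis (BK) is needed only up to that depth.

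In §2 we count the zeros of a Coleman function of a given weight. This reduces both theorems to the Principal Lemma, which provides a defining function of weight $O(r+s)$. The comparison of Hilbert series in [BCL22] gives only the weight $2^{2r+4}$ in the projective case. The Principal Lemma is proved in §3.

## 2. From the weight of a Coleman function to the number of its zeros

### 2.1. Zeros in a residue disc

Let $\mathcal A$ be the ring of power series over $\mathbb Q_p$ that converge in the open unit disc. For $0<\varrho<1$ the norm $|\sum a_kt^k|_\varrho=\max|a_k|\varrho^k$ is multiplicative and extends to the field of fractions. On that field $|f'|_\varrho\le\varrho^{-1}|f|_\varrho$.

Put $\kappa_p=(p-1)/(p-2)$ for odd $p$, and $\kappa_2=4$.

The following lemma is a variant of the estimates of Dwork and Robba [DR80]. Analyticity of all solutions forces the coefficients of their scalar equation to be bounded, as one sees by splitting the operator into first order factors. For this argument over $\mathbb C$, see the proof of Grigoriev's theorem in [Yak04, §3].

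**Lemma 1.** *Let $V\subset\mathcal A$ be a subspace of dimension $q$ whose Wronskian $W$ has $w<\infty$ zeros, counted with multiplicity, in the open unit disc of $\mathbb C_p$. Then every nonzero $f\in V$ has at most $\kappa_p(w+q-1)$ zeros in $p\mathbb Z_p$.*

*Proof.* Choose a basis of $V$, let $W_i$ be the Wronskian of its first $i$ elements, and put $W_0=1$. By the Frobenius formula, the monic operator of order $q$ annihilating $V$ is $(\partial-g_q)\cdots(\partial-g_1)$, where $g_i$ is the logarithmic derivative of $W_i/W_{i-1}$. In particular, $|g_i|_\varrho\le\varrho^{-1}$.

Dividing $\partial^k$ by this operator with remainder, we obtain

$$f^{(k)}=\sum_{j<q}G_{kj}f^{(j)}\quad(f\in V),\qquad |G_{kj}|_\varrho\le\varrho^{\,j-k}\quad(0<\varrho<1).$$

By Cramer's rule $WG_{kj}\in\mathcal A$. Therefore, for $\varrho<\varrho_1<1$,

$$|WG_{kj}|_\varrho\le|WG_{kj}|_{\varrho_1}\le\varrho_1^{\,j-k}|W|_{\varrho_1}\le\varrho_1^{\,j-k}(\varrho_1/\varrho)^w|W|_\varrho .$$

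Letting $\varrho_1\to1$ gives $|G_{kj}|_\varrho\le\varrho^{-w}$, independently of $k$.

Suppose that $f=\sum a_it^i$ has exactly $k$ zeros in the disc $|t|\le\varrho$ of $\mathbb C_p$. Then $|f|_\varrho=|a_k|\varrho^k$, and

$$|k!\,a_k|\le|f^{(k)}|_\varrho\le\varrho^{-w-q+1}|f|_\varrho .$$

Hence $|k!|\le\varrho^{\,k-w-q+1}$. Recall that $v_p(k!)\le k/(p-1)$. For odd $p$, the choice $\varrho=1/p$ proves the assertion. For $p=2$, the choice $\varrho=1/4$ gives $k\le2(w+q-1)$, and we apply this to the discs centred at $0$ and at $2$. ∎

### 2.2. Zeros on the curve

**Theorem 3.** *Let $X/\mathbb Q_p$ be a projective curve of genus $g\ge2$ with good reduction. Let $\mathcal E$ be a unipotent connection of rank at most $N$ on $X$, and $\tau\colon\mathcal E\to\mathcal O_X$ an $\mathcal O_X$-linear map. Suppose that on each residue disc of $X(\mathbb Q_p)$ a function $f$ is the image under $\tau$ of a horizontal section and is not identically zero. Then $f$ has at most*

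$$\kappa_p\,(N-1)\bigl(\#X(\mathbb F_p)+N(g-1)\bigr)$$

*zeros in $X(\mathbb Q_p)$.*

*Proof.* Replace $\mathcal E$ by its quotient by the largest subconnection killed by $\tau$. The quotient is unipotent, so its determinant is trivial. Let $q\le N$ be its rank.

In a local coordinate, the sections $\tau,\nabla\tau,\dots,\nabla^{q-1}\tau$ of $\mathcal E^\vee$ are generically independent. Otherwise they would generate a proper subconnection, whose annihilator would be killed by $\tau$. Their wedge product defines a nonzero global section of $(\Omega^1_X)^{\otimes q(q-1)/2}$, which has $q(q-1)(g-1)$ zeros.

On a residue disc, successive integration produces a horizontal analytic frame of $\mathcal E$. The Wronskian of its image under $\tau$ equals the above section up to an invertible factor. Apply Lemma 1 and sum over the discs. ∎

For the punctured line the count is linear in the rank. A bound of this order goes back to [Bet23, §7]; we include a short proof.

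**Lemma 2.** *Let $p$ be odd. Suppose that on each residue disc of $Y(\mathbb Z_p)$ a function $f$ is a linear combination of iterated integrals of $dz/z$ and $dz/(1-z)$ of length at most $m$, and is not identically zero. Then $f$ has at most $2^{m+1}p$ zeros in $Y(\mathbb Z_p)$.*

*Proof.* Consider a combination of integrals of length at most $k$ with polynomial coefficients of degree less than $d$. The operator $(z(1-z))^d\partial^d$ takes it to a combination of integrals of length at most $k-1$ with polynomial coefficients of degree less than $2d$.

The composition of these operators for $d=1,2,4,\dots,2^m$ therefore kills $f$. It has order $q=2^{m+1}-1$ and no singularities on $Y$. On each residue disc it has $q$ independent analytic solutions, obtained by successive integration, and their Wronskian does not vanish. Apply Lemma 1 with $w=0$ to each of the $p-2$ discs. ∎

### 2.3. Selmer schemes

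We treat the two cases together, with the following notation.

- In the *projective case*, $\rho=g+\sqrt{g^2-1}$ and $\theta_0=1/2$. The set $S$ is an arbitrary set of $s$ primes of bad reduction, to be chosen later.
- In the *punctured case*, $\rho=2$, $\theta_0=2/3$, and $r=\dim H^1_f(\mathbb Q,V_1)=0$. If $2\notin S$, the locus is empty because $Y(\mathbb Z_2)=\varnothing$. So we assume $2\in S$ and take $2$ as the base point.

Let $G$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $p$, $S$ and the bad primes. Let $U$ be the depth $n$ quotient of the fundamental group, and $\mathfrak u$ its Lie algebra.

A function on a unipotent group has *weight at most $m$* if it is induced by a linear functional on the enveloping algebra modulo the $(m+1)$st power of the augmentation ideal. Weights are subadditive under multiplication. In the punctured case this is half of the weight used in [Bet23].

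We use the following known facts.

**(a) The representations** [Bet23, BCL22, BeD19]. The module $V_k$ is a quotient of $V_1^{\otimes k}$. These tensor powers are semisimple, by Faltings' theorem in the projective case. Different powers have no common constituent, since their Frobenius weights differ. For a finite extension $L/\mathbb Q_\ell$ with $\ell\ne p$, one has $V_k^{G_L}=0$. Finally,

$$\prod_k(1-t^k)^{-\dim V_k}=\frac1{1-2gt+t^2},\quad\text{respectively}\quad\frac1{1-2t}.$$

In particular, $\dim V_k\sim\rho^k/k$.

**(b) The locus** [Kim09; BeD19, §1.2]. The Selmer scheme $\mathrm{Sel}_n$ is affine of finite type over $\mathbb Q_p$. Its points over an algebra $B$ are the classes in $H^1(G,U(B))$ that are crystalline at $p$ and, at each $\ell\ne p$, lie in the Zariski closure of the image of the local Kummer map $j_\ell$. The domain of $j_\ell$ is $X(\mathbb Q_\ell)$ in the projective case. In the punctured case it is $Y(\mathbb Q_\ell)$ for $\ell\in S$ and $Y(\mathbb Z_\ell)$ otherwise.

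The non-abelian Bloch–Kato logarithm identifies $H^1_f(G_p,U)$ with $F^0\backslash U^{\rm dR}$. It records the position of the Frobenius-fixed point of a crystalline torsor relative to the Hodge filtration. This construction is functorial for unipotent groups with crystalline Galois action of negative weights.

The depth $n$ locus is the preimage under $j_p$ of the Zariski closure of the image of $\mathrm{Sel}_n\to F^0\backslash U^{\rm dR}$.

**(c) Coleman functions** [Kim09, Theorem 1; Bet23, §4]. The space $F^0\backslash U^{\rm dR}$ is an affine space with coordinates $y_1,\dots,y_M$ of weight at most $n$. Its dimension depends only on $g$ and $n$, and $M\sim\sum_{k\le n}\dim V_k$. Indeed, the part removed by $F^0$ has Hilbert series $1/(1-gt)$ in the projective case and is zero in the punctured case [BCL22, §2].

If $F\ne0$ is a function of weight at most $m$ on this space, then $f=F\circ j_p$ does not vanish identically on any residue disc. In the projective case $f$ has the form required in Theorem 3, where $\mathcal E$ is the universal unipotent connection of depth $m$, of rank $O(\rho^m)$. In the punctured case $f$ has the form required in Lemma 2.

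**(d) Selmer groups.** Let $\sigma$ be complex conjugation. For $k\ge2$ and any submodule $W\subseteq V_k$,

$$\dim H^1_f(G,W)\le\dim W-\dim W^\sigma. \tag{2.1}$$

In the projective case this follows from (BK) and Poitou–Tate duality [FPR94, II.2.2.2]; see [BCL22, §2]. In the punctured case $V_k$ is a sum of copies of $\mathbb Q_p(k)$, and (2.1) is Soulé's theorem [Sou81].

Write $h_k=\dim H^1_f(G,V_k)$. As $n\to\infty$ through even values,

$$\sum_{2\le k\le n}h_k\le(1-\theta_0+o(1))\,M, \tag{2.2}$$

with an error term depending only on $g$. In the punctured case only odd $k$ contribute, and they account for one third of $M$ asymptotically. In the projective case, the dimensions $v_k^\pm$ of the eigenspaces of $\sigma$ on $V_k$ satisfy

$$\prod_k(1-t^k)^{-v_k^+}(1+t^k)^{-v_k^-}=(1-t^2)^{-1}$$

by [BCL22, §2]. Taking logarithms gives $v_k^+-v_k^-=O(\rho^{k/2})$, and (2.2) follows from (2.1).

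### 2.4. Local conditions away from $p$

Let $L/\mathbb Q_\ell$ be a finite extension, $\ell\ne p$. The space $H^1(G_L,\mathbb Q_p(1))$ is spanned by the Kummer cocycle $\chi$ of a uniformizer. By a *Kummer line* we mean a family of cocycles of $G_L$ of the form

$$\gamma\longmapsto\exp\bigl(t\,\chi(\gamma)\,\omega\bigr)\,\xi_0(\gamma), \tag{2.3}$$

where $\omega\in\mathfrak u$ and $\xi_0\colon G_L\to U(\mathbb Q_p)$ are fixed, and $t$ is a parameter. The line is *constant* if $\omega=0$.

Choose a Kummer line for every $\ell\ne p$, constant whenever $\ell\notin S$. The corresponding *piece* of $\mathrm{Sel}_n$ is the set of closed points whose local restrictions are represented by cocycles on these lines, with parameters in the residue field of the point.

**Lemma 3.** *The closed points of $\mathrm{Sel}_n$ are covered by at most $(5g-5)^s\prod_{\ell\notin S}n_\ell$ pieces in the projective case, and by at most $3^s$ pieces in the punctured case.*

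*Proof.* For $\ell\notin S$, the image of $j_\ell$ has at most $n_\ell$ elements in the projective case [Bet23, §1.2]. In the punctured case it has one element [BeD19, §1.2]. It remains to consider $\ell\in S$.

In the projective case the image of $j_\ell$ is finite, hence closed. Choose $L$ over which $X$ has a split stable model. The special fibre has at most $2g-2$ components and $3g-3$ nodes.

Points reducing to smooth points of one component are joined by a $G_L$-invariant path, by the relative Oda–Tamagawa criterion [BeD19, §1.3]. They therefore give one class.

Points reducing to one node lie in an annulus, whose geometric pro-$p$ fundamental group is $\mathbb Z_p(1)$ [Ber93, §6.3]. Fix one such point $x$. The path torsor from $x$ to any other such point is pushed out from a $\mathbb Z_p(1)$-torsor along one fixed homomorphism. Changing the base point multiplies its cocycle by a cocycle $\xi_0$ representing $j_\ell(x)$. This gives (2.3), so $5g-5$ lines suffice.

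In the punctured case $H^1(G_\ell,V_k)=0$ for $k\ge2$. Thus a local class is determined by its image in the plane $H^1(G_\ell,V_1)$. Up to translation, the image of $j_\ell(z)$ there is $(v_\ell(z),v_\ell(1-z))$, which lies on one of three lines. The preceding argument, applied to the punctured residue discs of the three cusps, gives three Kummer lines mapping onto them. ∎

### 2.5. The Principal Lemma and the proof of Theorems 1 and 2

**Lemma 4 (Principal Lemma).** *Fix $\mu>a(\rho)/\theta_0$. There is an integer $R_0$, depending only on $\rho$ and $\mu$, with the following property. For every integer $R\ge\max(R_0,r+s)$ there is a depth $n=O(\log R)$ such that the image of each piece of $\mathrm{Sel}_n$ in $F^0\backslash U^{\rm dR}$ is annihilated by a nonzero function of weight at most $\mu R$.*

We postpone the proof to §3 and first derive the theorems.

Take $R=\max(R_0,r+s)$ and choose such a function $F$ for each piece of the covering in Lemma 3. The product of these functions vanishes on the images of all closed points of $\mathrm{Sel}_n$, hence on the closure of the image. Every point of the locus is therefore a zero of one of the functions $F\circ j_p$.

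In the projective case, define $\mu$ by $c=\rho^{2\mu}$. Then $\mu>2a(\rho)$, as required. By (c), Theorem 3 and the Weil bound, each function has at most $C\,p\,c^{\,r+s}$ zeros. Hence

$$\#X(\mathbb Q_p)_\infty\le C\,p\,c^{\,r}(5gc)^s\prod_{\ell\notin S}n_\ell .$$

The choice $S=\{\ell:n_\ell>5gc\}$ proves Theorem 1.

In the punctured case $a(2)<3.405$, so we may take $\mu=5.11$. Lemmas 2 and 3 give at most $C\,p\,(3\cdot2^{5.11})^s$ points. Since $3\cdot2^{5.11}<104$, Theorem 2 follows. ∎

## 3. Equations of small weight for the Selmer scheme

Functions of bounded weight form a finite-dimensional space. It is therefore enough to find the required function for an arbitrary *finite* subset $Z$ of a piece, with $n$ independent of $Z$.

Let $B$ be the product of the residue fields of the points of $Z$. These points define a single class $\xi\in H^1(G,U(B))$. We regard $U(B)=\exp(\mathfrak u\otimes B)$ as a unipotent group over $\mathbb Q_p$. For $\ell\in S$, the parameters in (2.3) form an element $t_\ell\in B$. Let $E_0\subseteq B$ be the span of $1$ and these $s$ elements.

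### 3.1. The smallest Lie algebra carrying the cocycle

We reduce $\xi$ to a subgroup with few generators. The relation between generators and Selmer groups is familiar from the weighted completions of Hain and Matsumoto [HM03]. We prove the version that we need directly.

Let $\mathfrak d$ be the Lie algebra of derivations of $\mathfrak u$ that induce zero on $V_1$. Let $\Gamma$ be the Zariski closure of the image of $G$ in $\operatorname{Aut}\mathfrak u$. The kernel of its action on $V_1$ lies in $\exp\mathfrak d$, and the quotient by this kernel is reductive by (a). Choose a Levi subgroup $\Gamma_0\subseteq\Gamma$ and a $\Gamma_0$-stable complement to $[\mathfrak u,\mathfrak u]$ in $\mathfrak u$.

The $k$-fold brackets of this complement span a quotient of $V_1^{\otimes k}$. For different $k$ these spans have no common constituent. They therefore define a grading of the Lie algebra,

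$$\mathfrak u=V_1\oplus\dots\oplus V_n .$$

For the same reason, every $\Gamma_0$-stable subspace of $\mathfrak u\otimes B$ is graded. The algebra $\mathfrak d$ is graded in positive degrees.

Call a $\mathbb Q_p$-Lie subalgebra $\mathfrak h\subseteq\mathfrak u\otimes B$ *admissible* if:

1. it contains $\mathfrak u\otimes E_0$;
2. it is stable under $G$ and $\mathfrak d$;
3. the class $\xi$ is represented by a cocycle with values in $H=\exp\mathfrak h$.

The whole algebra $\mathfrak u\otimes B$ is admissible. Fix an admissible $\mathfrak h$ of minimal dimension, and denote the corresponding cocycle again by $\xi$. Put

$$Q=\mathfrak h\big/\bigl(\mathfrak u\otimes E_0+[\mathfrak h,\mathfrak h]+\mathfrak d\mathfrak h\bigr).$$

The projection $H\to Q$ is an equivariant homomorphism, and $G$ acts on $Q$ through the reductive quotient of $\Gamma$. Lift $Q$ to a $\Gamma_0$-stable subspace $\bigoplus Q_k\subseteq\mathfrak h$, where $Q_k\subseteq V_k\otimes B$.

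By induction on the degree, $\mathfrak h$ is generated as a Lie algebra by

$$\mathfrak u\otimes E_0\quad\text{and the elements }\delta q,\qquad \delta\in\mathcal U(\mathfrak d),\ q\in Q_k, \tag{3.1}$$

where $\mathcal U$ denotes the enveloping algebra.

**Lemma 5.** *The restriction of $\xi$ to $G_p$ is crystalline as a cocycle with values in $H$. For every submodule $W\subseteq V_k$, the map $\lambda\mapsto\lambda_*\xi$ embeds $\operatorname{Hom}_G(Q,W)$ in $H^1_f(G,W)$.*

*Proof.* The $H$-torsor defined by $\xi$ is a closed Galois-stable subvariety of the corresponding $U(B)$-torsor. Its coordinate ring is thus a quotient of a union of crystalline representations of $G_p$. So this torsor is crystalline, and so is $\lambda_*\xi$.

Let $\ell\ne p$. By the definition of a piece,

$$\xi(\gamma)=v^{-1}\eta(\gamma)\gamma(v),\qquad\gamma\in G_L,$$

where $v\in U(B)$ and $\eta$ is the cocycle (2.3). The values of $\eta$ lie in $H$, because $\mathfrak h\supseteq\mathfrak u\otimes E_0$.

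We claim that $v\in H$. Let $U^{(i)}$ be the lower central series of $U(B)$, and suppose that $v\in U^{(i)}H$. After changing $\xi$ by an $H$-coboundary, we may assume $v\in U^{(i)}$. Modulo $U^{(i+1)}$ the element $v$ is central, and $v^{-1}\gamma(v)=\eta(\gamma)^{-1}\xi(\gamma)$. Hence the image of $v$ in $(V_i\otimes B)/\mathfrak h_i$ is $G_L$-invariant.

By semisimplicity this quotient is a direct summand of $V_i\otimes B$. By (a), it has no nonzero invariants. Thus $v\in U^{(i+1)}H$, and the claim follows by induction.

The image of $\eta$ in $Q$ is zero. Therefore $\lambda_*\xi$ is trivial on $G_L$, and hence on $G_\ell$. This proves that $\lambda_*\xi\in H^1_f(G,W)$.

Finally, suppose that $\lambda_*\xi=0$. By semisimplicity, the cocycle $\lambda\circ\xi$ is the coboundary of an element of $\lambda(Q)$. Lifting this element to $H$, we can modify $\xi$ so that its values lie in the kernel of $H\to W$. The Lie algebra of this kernel is admissible, so minimality gives $\lambda=0$. ∎

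Let $E_k\subseteq B$ be the smallest subspace such that $Q_k\subseteq V_k\otimes E_k$.

**Corollary 6.** *One has $\dim E_k\le h_k$ for all $k\ge1$. For $k\ge2$, one has $\dim Q_k\le k^{O(1)}$, with a constant depending only on $\dim V_1$.*

*Proof.* Every nonzero functional on $E_k$ induces a nonzero equivariant map $Q_k\to V_k$. Lemma 5 gives the first assertion.

Let $W$ run over the pairwise non-isomorphic irreducible constituents of $V_k$. By Lemma 5 and (2.1), the multiplicity of $W$ in $Q_k$ is at most $\dim W$. Hence $\dim Q_k\le(\sum\dim W)^2$.

The sum $\sum\dim W$ is at most the dimension of the image of $\mathbb Q_p[G]$ in $\operatorname{End}(V_1^{\otimes k})$. This image lies in the symmetric tensors of $\operatorname{End}(V_1)^{\otimes k}$, whose dimension is polynomial in $k$. ∎

The point of the second assertion is that the number of generators in degree $k$ is polynomial, although the number of their coordinates can be exponential.

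### 3.2. The shape of the localization map

By Lemma 5 and the functoriality in (b), the image of $Z$ in $F^0\backslash U^{\rm dR}$ is represented by an element of $\exp D_{\rm cris}(\mathfrak h)\subseteq U^{\rm dR}(B)$.

Extend scalars from $\mathbb Q_p$ to the field $\mathbb B=B_{\rm dR}$. The comparison isomorphism identifies $U^{\rm dR}$ with $U$ and $D_{\rm cris}(\mathfrak h)$ with $\mathfrak h$, and it preserves weights. We obtain a point $\zeta\in\exp(\mathfrak h\otimes\mathbb B)$ such that restriction to $Z$ becomes the evaluation map

$$\mathbb B[y_1,\dots,y_M]\longrightarrow B\otimes\mathbb B,\qquad F\longmapsto F(y(\zeta)). \tag{3.2}$$

Kernels commute with extension of scalars, so we may work over $\mathbb B$ from now on.

Let $n=Kk_0$, where $K\ge6$ is a fixed integer. Implied constants may depend on $K$ and $\rho$.

Choose $x_1,\dots,x_R$ which together with $1$ span $E_0+E_1$, and give them weight $1$. Choose a basis of each $E_k$, $k\ge2$, and give its elements weight $k$. Denote by $B'_w$ the span of the monomials of weight at most $w$ in the $x_i$ and in the bases of $E_2,\dots,E_{k_0}$. Let $u$ be the column formed by the bases of the remaining spaces $E_k$, $k_0<k\le n$.

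**Lemma 7.** *The vector $y(\zeta)$ can be written as*

$$y(\zeta)=\Lambda(\beta)\,u+P+T, \tag{3.3}$$

*where:*

1. *$\beta$ is a tuple of $\nu\le n^{O(1)}\rho^{k_0}$ elements of $B\otimes\mathbb B$, and $\Lambda$ is a matrix of linear forms over $\mathbb B$ in $\nu$ variables;*
2. *the entries of $P$ belong to $B'_n$;*
3. *the entries of $T$ are linear combinations of monomials of weight at most $n$ in a family of auxiliary elements of $B\otimes\mathbb B$. These elements have weights between $1$ and $n-k_0$, and at most $n^{O(1)}\rho^k$ of them have weight $k$.*

*Proof.* Let $A=\bigoplus_{j\le n}A_j$ be the enveloping algebra of $\mathfrak u$ modulo degrees greater than $n$. Each $y_i$ is a linear functional on $A\otimes\mathbb B$.

The subalgebra $A'=\bigoplus A_j\otimes B'_j$ contains all the generators (3.1), except possibly the $\delta q$ with $q\in Q_k$, $k>k_0$. Expanding the exponential, we see that $\zeta$ is a linear combination of products of these remaining generators and elements of $A'$.

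Choose homogeneous bases of $A$, of $\mathcal U(\mathfrak d)$ and of $\bigoplus_{k>k_0}Q_k$. Collecting the commuting coefficients, we obtain

$$\zeta=\zeta'+\sum_\pi b_\pi\,\alpha_0(\delta_1q_1)\alpha_1\cdots(\delta_dq_d)\alpha_d,\qquad \zeta'\in A'. \tag{3.4}$$

Here $\pi$ runs over the choices of $d\ge1$ and of basis elements $\alpha_i\in A$, $\delta_i\in\mathcal U(\mathfrak d)$, $q_i\in Q_{k_i}$. Let $j(\pi)$ be the total degree of all the $\alpha_i$ and $\delta_i$. Then

$$b_\pi\in B'_{j(\pi)},\qquad j(\pi)+k_1+\dots+k_d\le n.$$

In particular, $d<K$. The word multiplying $b_\pi$ lies in $A\otimes E_{k_1}\cdots E_{k_d}$.

We count these words. By (a), $\dim A_j=O(\rho^j)$. A derivation is determined by its values on $V_1$, so $\dim\mathfrak d_k=O(\rho^k/k)$. The Poincaré–Birkhoff–Witt theorem then gives

$$\dim\mathcal U(\mathfrak d)_j\le\rho^j\prod_{k\le n}(1-\rho^{-k})^{-\dim\mathfrak d_k}\le n^{O(1)}\rho^j .$$

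By Corollary 6, each $q_i$ can be chosen in $n^{O(1)}$ ways. As $d<K$, there are at most $n^{O(1)}\rho^j$ words with $j(\pi)=j$.

Now apply $y$ to (3.4), and put $P=y(\zeta')$. The words with $d=1$ and $j(\pi)\le k_0$ give the term $\Lambda(\beta)u$, where $\beta$ lists their coefficients $b_\pi$.

Let $T$ be the contribution of all other words. For each of them, $j(\pi)$ and all the $k_i$ are less than $n-k_0$. As auxiliary elements we take their coefficients $b_\pi$, with weight $j(\pi)$, and the bases of the $E_k$ with $k_0<k<n-k_0$. The coefficients with $j(\pi)=0$ are scalars and can be omitted from the family. ∎

### 3.3. Proof of Lemma 4

We first restrict to polynomials that vanish to high order along all the subspaces $\operatorname{Im}\Lambda(z)$. There are few parameters $z$, so this costs little. The values of such polynomials involve many factors from $P$ and $T$, and these products turn out to span a small space.

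**Choice of parameters.** Since $\mu\theta_0>a(\rho)$, we can fix $\theta<\theta_0$, a small $\varepsilon>0$ and an integer $K\ge6$ such that $x_0=(\theta-3\varepsilon)\mu$ is positive and

$$\psi(x_0)<(1-2/K)\,x_0\ln\rho. \tag{3.5}$$

Let $k_0$ be the largest even integer with $\rho^{k_0}\le\sqrt R$, and put

$$n=Kk_0,\qquad D=\lfloor\mu R/n\rfloor,\qquad \Xi=M/D.$$

All asymptotic statements below refer to $R\to\infty$ with $\rho,\mu,\theta,\varepsilon,K$ fixed. They are uniform in the curve, in $p$ and in $Z$. We have

$$D\asymp R/\log R,\qquad \nu\le R^{1/2+o(1)},\qquad M=R^{K/2+o(1)},$$

$$\Xi=R^{K/2-1+o(1)}=\rho^{(1-2/K+o(1))n}.$$

By (2.2) and Corollary 6, for large $R$ the column $u$ has at most $M'=\lfloor(1-\theta)M\rfloor$ entries. Pad it with zeros so that it has exactly $M'$.

Let $\mathcal P$ be the space of homogeneous polynomials of degree $D$ in $y_1,\dots,y_M$. Its elements have weight at most $nD\le\mu R$, and

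$$\dim\mathcal P\ge M^D/D!\ge\Xi^D .$$

It remains to show that (3.2) is not injective on $\mathcal P$.

**A large subspace.** Let $\mathcal P'\subseteq\mathcal P$ consist of those $F$ for which every monomial of $F(\Lambda(z)u'+v)$ has degree at least $(\theta-\varepsilon)D$ in $v$. Here $z,u',v$ are independent tuples of variables.

Fix a value of $z$, and choose a subspace of dimension $M'$ containing $\operatorname{Im}\Lambda(z)$. In coordinates adapted to this subspace, it suffices to forbid the monomials of degree less than $(\theta-\varepsilon)D$ in the $M-M'$ transverse variables. Put $\theta'=1-M'/M\ge\theta$. Since $D^2=o(M)$, the number of such monomials is at most

$$(1+o(1))\frac{M^D}{D!}\sum_{j<(\theta-\varepsilon)D}\binom Dj\theta'^{\,j}(1-\theta')^{D-j}\le2e^{-2\varepsilon^2D}\dim\mathcal P,$$

by Hoeffding's inequality.

The coefficients that must vanish are polynomials of degree at most $D$ in $z$. It is enough to make them vanish on the grid $\{0,\dots,D\}^\nu$, which has $e^{o(D)}$ points. Consequently, for large $R$,

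$$\dim\mathcal P'\ge\tfrac12\,\Xi^D. \tag{3.6}$$

**The image of this subspace.** By (3.3), the image of $\mathcal P'$ lies in the span of products of four factors:

- a monomial of degree at most $D$ in $\beta$;
- a monomial of degree $i$ in the entries of $P$;
- a monomial of degree $j$ in the entries of $T$;
- a monomial of degree $D-i-j$ in $u$.

Only the pairs with $i+j\ge(\theta-\varepsilon)D$ occur. The number of pairs $(i,j)$ and the number of monomials in $\beta$ are both $e^{o(R)}$.

For $d\le D$, the number of monomials of degree $d$ in at most $M$ variables is at most

$$(2M)^d/d!\le\Xi^de^{2D}=\Xi^de^{o(R)}. \tag{3.7}$$

This applies to each of the last three factors, and bounds the contribution of a pair $(i,j)$ by $\Xi^De^{o(R)}$. We show that for every pair that occurs, one of the factors admits a better bound.

*Case 1: $j<\varepsilon D$.* Then $i\ge(\theta-2\varepsilon)D$, so for large $R$ the number $x=ni/R$ lies in $[x_0,\mu]$. The monomials in $P$ belong to $B'_{ni}$. Besides $x_1,\dots,x_R$, this space involves only $O(\sqrt R)$ generators. Hence

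$$\dim B'_{ni}\le\binom{R+ni}{R}(\mu R+1)^{O(\sqrt R)}\le e^{R\psi(x)+o(R)}.$$

On the other hand, $\Xi^i=\exp\bigl((1-2/K)Rx\ln\rho+o(R)\bigr)$. By (3.5) and the monotonicity of $\psi(x)/x$,

$$\dim B'_{ni}\le\Xi^ie^{-c_1R}$$

for large $R$, with a fixed $c_1>0$.

*Case 2: $j\ge\varepsilon D$.* The monomials in $T$ lie in the span of the monomials of weight at most $nj$ in the auxiliary elements. For any $0<t<1$, the number of the latter is at most

$$t^{-nj}\prod_{k\le n-k_0}(1-t^k)^{-n^{O(1)}\rho^k}.$$

Take $\gamma=2/(2K-1)$ and $t=\rho^{2\gamma-1}$, so that $\gamma(K-1)<1<\gamma K$. The logarithm of the product is at most

$$n^{O(1)}(\rho t)^{n-k_0}=R^{\gamma(K-1)+o(1)}=o(R).$$

Moreover, $t^{-n}=\Xi\,R^{1-\gamma K+o(1)}$. Since $j\log R\asymp R$, the span has dimension at most $\Xi^je^{-c_2R}$ for large $R$, with a fixed $c_2>0$.

In either case we use (3.7) for the other two factors. Summing over $(i,j)$, we find that the image of $\mathcal P'$ has dimension at most

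$$\Xi^De^{-\min(c_1,c_2)R+o(R)}.$$

For $R\ge R_0$ this is less than the lower bound (3.6). So (3.2) has a nonzero kernel on $\mathcal P'$, and the Principal Lemma is proved. ∎

## 4. Discussion and concluding remarks

### 4.1. Dimension of the ring versus dimension of the image

In [Bro17, Bet23, BCL22], equations are found by comparing the numbers of local and global functions of bounded weight. It was observed in [BCL22], for punctured CM elliptic curves, that equations can appear well before this comparison for the full fundamental group predicts them.

The proof of Lemma 4 supplies a mechanism for this in the two cases treated here. The localization map is built from noncommutative words in few generators, so it reaches only a small part of the ring of global functions. In the mixed Tate case, such word expansions underlie the explicit computations of Corwin and Dan-Cohen [CD20].

### 4.2. Quadratic Chabauty

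Theorem 3 does not depend on (BK) and is also useful in small depth. For $N=2$ it gives Coleman's expression $\#X(\mathbb F_p)+2g-2$, up to the factor $\kappa_p$.

For a function of weight two one may take $N=2g+2$. Indeed, the dual of the universal connection of depth two has a subconnection of rank $2g+1$ with trivial quotient, and the image of $\tau$ in that quotient is constant.

Suppose that the Jacobian has Mordell–Weil rank $g$ and rational Néron–Severi rank at least two. Then $X(\mathbb Q)$ is covered by the zero sets of $\prod n_\ell$ nonzero functions of weight at most two [Bet23, §1.2]. Therefore, unconditionally,

$$\#X(\mathbb Q)\le\kappa_p\,(2g+1)\bigl(\#X(\mathbb F_p)+2g^2-2\bigr)\prod_\ell n_\ell .$$

For general curves, the coefficient of $\#X(\mathbb F_p)$ in [BaD19, Bet23] is cubic in $g$. A linear coefficient was obtained in [BaD19] for hyperelliptic curves.

### 4.3. What remains

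The new content of Theorems 1 and 2 concerns the Chabauty–Kim locus. For the rational and integral points inside it, the unconditional results of [DGH21, Eve84] remain stronger. Our constants $C$ are effective, but we have not estimated them.

The bound in Theorem 1 still involves $p$ and the number of bad primes. Each bad prime can contribute a parameter $t_\ell$, and our argument does not eliminate these parameters. We do not know whether the size of the locus can be bounded in terms of $g$, $r$ and $p$ alone.

In Theorem 2, the exponential cannot be replaced by a polynomial in $s$, since the $S$-unit equation can have more than $\exp\sqrt{s/\log s}$ solutions [EST88].

## References

[BaD19] J. S. Balakrishnan and N. Dogra, *An effective Chabauty–Kim theorem*, Compos. Math. **155** (2019); arXiv:1803.10102.

[BCL22] L. A. Betts, D. Corwin and M. Leonhardt, *Bounds on the Chabauty–Kim locus of hyperbolic curves*, arXiv:2206.11085.

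[BDCKW18] J. S. Balakrishnan, I. Dan-Cohen, M. Kim and S. Wewers, *A non-abelian conjecture of Tate–Shafarevich type for hyperbolic curves*, Math. Ann. **372** (2018).

[BeD19] L. A. Betts and N. Dogra, *The local theory of unipotent Kummer maps and refined Selmer schemes*, arXiv:1909.05734.

[Ber93] V. G. Berkovich, *Étale cohomology for non-Archimedean analytic spaces*, Publ. Math. IHÉS **78** (1993).

[Bet23] L. A. Betts, *Weight filtrations on Selmer schemes and the effective Chabauty–Kim method*, Compos. Math. **159** (2023); arXiv:2106.01218.

[Bro17] F. Brown, *Integral points on curves, the unit equation, and motivic periods*, preprint, 2017.

[CD20] D. Corwin and I. Dan-Cohen, *The polylog quotient and the Goncharov quotient in computational Chabauty–Kim theory I*, Int. J. Number Theory **16** (2020).

[Col85] R. F. Coleman, *Effective Chabauty*, Duke Math. J. **52** (1985).

[DGH21] V. Dimitrov, Z. Gao and P. Habegger, *Uniformity in Mordell–Lang for curves*, Ann. of Math. **194** (2021).

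[DR80] B. Dwork and P. Robba, *Effective $p$-adic bounds for solutions of homogeneous linear differential equations*, Trans. Amer. Math. Soc. **259** (1980), 559–577.

[EST88] P. Erdős, C. L. Stewart and R. Tijdeman, *Some diophantine equations with many solutions*, Compos. Math. **66** (1988).

[Eve84] J.-H. Evertse, *On equations in $S$-units and the Thue–Mahler equation*, Invent. Math. **75** (1984).

[FPR94] J.-M. Fontaine and B. Perrin-Riou, *Autour des conjectures de Bloch et Kato: cohomologie galoisienne et valeurs de fonctions $L$*, Proc. Sympos. Pure Math. **55**, Part 1 (1994).

[HM03] R. Hain and M. Matsumoto, *Weighted completion of Galois groups and Galois actions on the fundamental group of $\mathbb P^1-\{0,1,\infty\}$*, Compos. Math. **139** (2003).

[Kim05] M. Kim, *The motivic fundamental group of $\mathbb P^1\smallsetminus\{0,1,\infty\}$ and the theorem of Siegel*, Invent. Math. **161** (2005).

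[Kim09] M. Kim, *The unipotent Albanese map and Selmer varieties for curves*, Publ. Res. Inst. Math. Sci. **45** (2009).

[Sou81] C. Soulé, *On higher $p$-adic regulators*, Lecture Notes in Math. **854** (1981).

[Yak04] S. Yakovenko, *Oscillation of linear ordinary differential equations: on a theorem by A. Grigoriev*, arXiv preprint, 2004.
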